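\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ad}[1]{\mathrm{Ad}(#1)\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{\huge Optimal Long-Range CNOT Gates on Calibrated Quantum Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a sparsely connected processor, a long-range CNOT is assembled from many local operations with very different error rates. Current methods prune poor hardware or choose a route for a fixed circuit template, and they do not say how far the outcome is from the best possible. We optimize over all partitions and all exact circuits at once, scoring a circuit by the probability that no entangling gate or measurement fails. When the other qubits hold data, we find the exact optimum on every coupling graph and for every calibration, with arbitrary one-qubit gates allowed. It follows a single route and uses each coupler four times, except that the two worst are used twice or the worst is used once. In particular, a CNOT at distance $d\ge2$ needs exactly $4d-4$ entangling gates. When the other qubits are idle, we give a circuit that is optimal among all dynamic circuits on trees, and whose log-fidelity is within a factor $8/7$ of optimal on every graph. Both circuits are found by shortest-path computations. All results are proved analytically.
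\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{uperconducting} processors couple each qubit to only a few neighbours, so a CNOT between distant qubits must pass through the hardware that lies between them. The quality of that hardware is uneven and drifts over time. Waring, Pere and Le Beux \cite{waring} responded by discarding every qubit and coupler above user-chosen error thresholds and keeping the largest remaining partition. On a 127-qubit device, this raised the mean gate fidelity of random 50-qubit CNOT chains from $0.263$ to $0.549$. Their method leaves open which thresholds, which route and which circuit to use, and how much fidelity any other method could still recover.

\textbf{In this paper, we determine the highest calibrated fidelity that an exact long-range CNOT can reach, and we construct a circuit that reaches it.} Calibrated fidelity is the product of the success probabilities of the entangling gates and measurements. Our main result, Theorem~\ref{thm:occ}, gives the optimum when the intermediate qubits hold data that must be preserved. Its lower bound covers every coupling graph, non-Clifford circuits, fractional entangling gates, and circuits that use several routes at once. Theorem~\ref{thm:idle} treats idle intermediate qubits, where readout errors also matter. There the answer is exact on trees and for measurement-free circuits, and it is within a factor $8/7$ in general.

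Section II reviews earlier work. Section III describes the model, the circuits and the selection algorithm. Section IV proves optimality and works through a 50-qubit chain. Section V concludes.

\section{Background \& Related Work}
Noise-aware compilers rank candidate circuits by a product of calibrated success probabilities \cite{murali,nishio,nation}, and a similar error budget is used for long-range gates in \cite{baumer}. These methods optimize within a chosen family of circuits, such as SWAP routes or relabellings of a compiled circuit.

If the intermediate qubits hold data, a CNOT at distance $d$ can be built from $4d-4$ local CNOTs \cite{shende,rahman,cruz}. A low-depth circuit with $4d-3$ gates appears in \cite{kutin}, and new decompositions continue to be studied \cite{distant}. To our knowledge, no matching lower bound was known for general $d$, even on a line with equal error rates. The usual cut bound from operator Schmidt rank (see, e.g., \cite{morse}) gives one gate per hop, and a light-cone argument gives about two. The analogous optimality question for a long-range SWAP is stated as a conjecture in \cite{bosco}. The building blocks of our circuits come from \cite{shende,kutin}. What we add is their placement according to calibration data and the proof that nothing does better.

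If the intermediate qubits are idle, B\"aumer et al.\ \cite{baumer} compare a unitary circuit with $2d-1$ CNOTs to a teleportation circuit with $d$ CNOTs and $d-1$ measurements. Liao et al.\ \cite{liao} and Smith et al.\ \cite{smith} add error detection, and \cite{smith} also tunes hybrids of unitary and measurement-based steps. Our idle-qubit circuits are hybrids of this kind, using the copy-and-measure technique of \cite{eisert}. Full fault tolerance removes the dependence of fidelity on distance when the noise is below a threshold \cite{harley}. Error detection and correction tolerate faults instead of avoiding them, so their benefit is not captured by the calibrated fidelity.

\section{Method}
\subsection{Inputs}
The device, or any partition of it, is a connected graph with $n$ qubits and $m$ couplers. A gate on coupler $e$ fails with probability $\varepsilon_e\in(0,1)$ and has \emph{weight} $w_e=-\ln(1-\varepsilon_e)$. The readout error of qubit $v$ gives a weight $r_v>0$ in the same way. Setting $r_v=\infty$ forbids measuring $v$.

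An \emph{entangling gate} is any gate on a coupler that equals $e^{i\theta Z\otimes Z}$ up to one-qubit gates, with $\sin2\theta\ne0$. This includes CNOT, CZ, ECR and fractional $ZZ$ rotations. A \emph{circuit} is a finite sequence of entangling gates, arbitrary one-qubit unitaries and one-qubit measurements, each of which may depend on earlier outcomes. A reset counts as a measurement followed by a conditional flip.

The \emph{cost} of a run is the total weight of its entangling gates and measurements. The cost $C$ of a circuit is the least cost of a run that can occur. This convention only strengthens our lower bounds, and the circuits we build cost the same in every run. The \emph{calibrated fidelity} is $e^{-C}$.

The task is a CNOT between qubits $s$ and $t$, with the outputs left on $s$ and $t$. Up to one-qubit gates, this is a CZ, or equivalently
\[
V=e^{i\pi Z_sZ_t/4}.
\]
We consider two regimes: \textit{i)} \textbf{Occupied:} the circuit must implement $V$ on $s,t$ and the identity on every other qubit; \textit{ii)} \textbf{Idle:} the other qubits start in $|0\rangle$ and are discarded at the end. No measurement can occur in the occupied regime, because a run containing a projector is not proportional to a unitary.

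A \emph{route} $\Gamma$ is a simple path $s=v_0,v_1,\dots,v_\ell=t$. Its $i$th coupler is $v_{i-1}v_i$, and its total weight is $w(\Gamma)$. We write $x_s,x_t$ for the input bits of $s,t$ in the computational basis.

\subsection{Routes Through Occupied Qubits}
Two opposite CNOTs map a pair of bits $(a,b)$ to $(a\oplus b,a)$. They therefore \emph{move} the value $a$ by one hop, and undoing the move costs two more gates. We use two patterns.

\textbf{One light coupler $i$.} Move $x_s$ to $v_{i-1}$ and $x_t$ to $v_i$, apply CZ, and undo the moves. Coupler $i$ is used once and every other coupler four times.

\textbf{Two light couplers $i<j$.} Move $x_s$ to $v_{i-1}$ and $x_t$ to $v_j$. Let $K$ be the following subcircuit. A CNOT ladder accumulates the parity $y$ of $v_i,\dots,v_{j-1}$ on $v_{j-1}$, a CZ acts on coupler $j$, and the ladder is undone. Thus $K$ applies the phase $(-1)^{yx_t}$. Apply $K$, a CNOT from $v_{i-1}$ to $v_i$, $K$ again, and the same CNOT again. The total phase is
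\[
(-1)^{yx_t+(y\oplus x_s)x_t}=(-1)^{x_sx_t}.
\]
Finally undo the moves. Couplers $i$ and $j$ are used twice and every other coupler four times.

The light couplers can be anywhere on the route, so we choose the worst ones. Let $w_{(1)}\ge w_{(2)}$ be the two largest weights on $\Gamma$, with $w_{(2)}=0$ if $\ell=1$. The better pattern costs
\begin{equation}\label{eq:c}
c(\Gamma)=4w(\Gamma)-\max\{3w_{(1)},\;2w_{(1)}+2w_{(2)}\}.
\end{equation}
We set $C_{\rm occ}=\min_\Gamma c(\Gamma)$.

\subsection{Routes Through Idle Qubits}
A qubit with poor readout can be measured through a better one. For $v\ne s,t$, define
\[
r_v^*=\min_u\{\dist(v,u)+r_u\},
\]
where $\dist$ is the weighted distance in the graph with $s$ and $t$ deleted.

A \emph{plan} consists of a route $\Gamma$, a nonempty set $S$ of its couplers called \emph{single}, and a set $M$ of qubits. Deleting $S$ splits $\Gamma$ into segments, and $M$ contains one qubit from each segment that contains neither $s$ nor $t$. The cost of the plan is
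\begin{equation}\label{eq:plan}
2w(\Gamma)-w(S)+\sum_{v\in M}r_v^*.
\end{equation}
Let $C_{\rm idle}$ be the least cost of a plan.

To execute a plan, use one CNOT per coupler to copy $x_s$ and $x_t$ along $\Gamma$ towards the last single coupler, and apply CZ there. Within each segment, one more CNOT per coupler erases all copies except the one on $s$, on $t$, or in $M$.

Then process the qubits $v\in M$ in order of increasing $r_v^*$. Apply a Hadamard gate to $v$, copy $v$ along a shortest path to the qubit $u$ attaining $r_v^*$, and measure $u$. On outcome $1$, apply $Z$ to $s$ and flip the qubits of this path back to $|0\rangle$. Every other qubit on the path has a smaller value of $r^*$, so it is in $|0\rangle$ when the copy reaches it. The result is an exact CZ of cost \eqref{eq:plan}.

\subsection{Output}
Both minima can be computed with Dijkstra's algorithm in time $O(m+n\log n)$.

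For $C_{\rm occ}$, take three layers $0,1,2$ of the graph. A coupler $e$ has length $4w_e$ within a layer, $2w_e$ from one layer to the next, and $w_e$ from layer $0$ to layer $2$. Each route $\Gamma$ gives a walk of length $c(\Gamma)$ from $(s,0)$ to $(t,2)$. Conversely, erasing the loops of such a walk leaves a route whose cost \eqref{eq:c} is at most the length of the walk.

For $C_{\rm idle}$, first compute $r^*$ by a multi-source search. Take two layers, and omit arcs that enter $s$ or leave $t$. A coupler has length $2w_e$ within a layer and $w_e$ from layer $0$ to layer $1$. A \emph{readout arc} of length $r_v^*$ leads from $(v,1)$ to $(v,0)$. Plans are the walks from $(s,0)$ to $(t,1)$ that never return to a qubit they have left.

A loop at $v$ can be deleted without increasing the length. If it goes from layer $1$ to layer $0$, replace it by the readout arc at $v$, which is no longer by the triangle inequality. If it goes from layer $0$ to layer $1$, continue in layer $0$ and skip the next readout arc, if any. Should the walk now end at $(t,0)$, drop its last readout arc or, if it has none, make one coupler single.

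A user therefore supplies a fidelity requirement instead of two thresholds. The method returns the best route and its circuit. If that circuit misses the requirement, the next section shows when every other circuit must miss it too.

\section{Results}
\begin{theorem}\label{thm:occ}
For every coupling graph and all weights, the least cost of a circuit for the long-range CNOT in the occupied regime is exactly $C_{\rm occ}$.
\end{theorem}

With equal weights, \eqref{eq:c} gives the following.

\begin{corollary}
If $s$ and $t$ are at distance $d\ge2$, an ancilla-free CNOT between them needs exactly $4d-4$ entangling gates, even when arbitrary one-qubit gates are free.
\end{corollary}

\begin{theorem}\label{thm:idle}
Every circuit for the long-range CNOT in the idle regime costs at least $\frac78C_{\rm idle}$. The least cost is exactly $C_{\rm idle}$ if the graph is a tree, or if all readout weights are equal. The latter includes the measurement-free case $r_v=\infty$.
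\end{theorem}

Section III gives the upper bounds. We now prove the lower bounds.

\subsection{Preliminary Analysis}
A \emph{cut} is a bipartition of the qubits. A \emph{reflection} is a traceless Hermitian unitary. We write $P\simeq P'$ if $P=\pm P'$, and $\Ad{W}X=WXW^\dagger$. The \emph{left support} of a bipartite operator $X$ is the space of operators $(\mathrm{id}\otimes\omega)X$, where $\omega$ ranges over linear functionals. Its dimension is the operator Schmidt rank of $X$, which we call its \emph{rank}. For reflections $P,Q$ and any operator $Y$,
\begin{equation}\label{eq:ad}
\Ad{e^{i\theta P\otimes Q}}(Y\otimes1)=\sum_{\pm}\Ad{e^{\pm i\theta P}}Y\otimes\frac{1\pm Q}{2}.
\end{equation}

\begin{lemma}\label{lem:move}
If a unitary circuit $W$ satisfies $\tr[Z_v\Ad{W}Z_u]\ne0$, then at least two of its entangling gates cross every cut separating $u$ from $v$.
\end{lemma}
\begin{IEEEproof}
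Suppose at most one does. By \eqref{eq:ad}, the partial trace of $\Ad{W}Z_u$ over the side containing $u$ is proportional to $\tr Z_u=0$. So its overlap with $Z_v$ vanishes.
\end{IEEEproof}

\begin{lemma}\label{lem:two}
If $P\not\simeq P'$ are reflections, then $1,P,P',P'P$ are linearly independent. Let $X=e^{i\theta'P'\otimes Q'}e^{i\theta P\otimes Q}$ for reflections $P,P',Q,Q'$, with $\sin2\theta\sin2\theta'\ne0$. If $P\not\simeq P'$ and $Q\not\simeq Q'$, then $X$ has rank four and left support $\Span\{1,P,P',P'P\}$. Otherwise its rank is at most two.
\end{lemma}
\begin{IEEEproof}
Write a linear relation as
\[
(a+bP')(1+P)+(c+dP')(1-P)=0.
\]
Multiplying on the right by $1+P$ gives $(a+bP')(1+P)=0$. Unless $a=b=0$, the $+1$ eigenspace of $P$ lies in an eigenspace of $P'$. Both have half the total dimension, so $P\simeq P'$. The same argument applies to $c,d$.

The claims about $X$ follow because it is a combination of $1\otimes1$, $P\otimes Q$, $P'\otimes Q'$ and $P'P\otimes Q'Q$ with nonzero coefficients.
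\end{IEEEproof}

\subsection{Cuts Crossed by Few Gates}
Fix a circuit that implements $V$ in the occupied regime. Call a cut \emph{light} if at most three entangling gates cross it. Let $\cA$ be the set of qubits that no light cut separates from $s$, and define $\cB$ in the same way for $t$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:light}
Let $(L,R)$ be a light cut with $s\in L$ and $t\in R$. Let its crossing gates act, in time order, on $u_j\in L$ and $v_j\in R$ for $j=1,\dots,k$. Then $k\ge1$, and:
\begin{enumerate}
\item[(a)] if $k=1$, then $u_1\in\cA$ and $v_1\in\cB$;
\item[(b)] if $k=2$, then $u_1,u_2\in\cA$ or $v_1,v_2\in\cB$;
\item[(c)] if $k=3$, then some $u_j\in\cA$ or some $v_j\in\cB$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We have $k\ge1$ because $V$ is not a product. Write the circuit as
\[
(A_k\otimes B_k)\,g_k\cdots(A_1\otimes B_1)\,g_1\,(A_0\otimes B_0),
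\]
where $g_j=e^{i\theta_jZ_{u_j}Z_{v_j}}$ and $A_j,B_j$ are subcircuits on $L,R$. Put
\begin{gather*}
P_j=\Ad{(A_{j-1}\cdots A_0)^\dagger}Z_{u_j},\qquad A=A_k\cdots A_0,\\
Z=Z_s,\qquad \hat Z=A^\dagger ZA.
\end{gather*}
Define $Q_j$, $B$, $Z'=Z_t$ and $\hat Z'$ likewise on $R$. With $G_j=e^{i\theta_jP_j\otimes Q_j}$, and a global phase absorbed into $A$,
\begin{equation}\label{eq:main}
G_k\cdots G_1=(A^\dagger\otimes B^\dagger)V.
\end{equation}
In particular, $G_k\cdots G_1$ conjugates $Z\otimes1$ into $\hat Z\otimes1$. Every argument below has a mirror image with the two sides exchanged.

\emph{A membership test.} We claim that $u_j\in\cA$ if there are operators $F_h=e^{i\alpha_hP_h}$, with real $\alpha_h$, such that
\begin{equation}\label{eq:test}
\begin{aligned}
\tr[P_j\,\Ad{F_{j-1}\cdots F_1}Z]&\ne0,\\
\tr[\hat Z\,\Ad{F_k\cdots F_{j+1}}P_j]&\ne0.
\end{aligned}
\end{equation}
To see this, keep only the gates inside $L$, and replace each $g_h$ with $h\ne j$ by the one-qubit gate $e^{i\alpha_hZ_{u_h}}$. Let $W_<$ and $W_>$ be the parts of this circuit before and after the time of $g_j$. The two traces in \eqref{eq:test} equal $\tr[Z_{u_j}\Ad{W_<}Z_s]$ and $\tr[Z_s\Ad{W_>}Z_{u_j}]$. By Lemma~\ref{lem:move}, every cut separating $s$ from $u_j$ is crossed twice by $W_<$ and twice by $W_>$. These are four distinct gates of the original circuit, which proves the claim.

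\emph{Cases (a) and (b).} Suppose $P_j\simeq P_1$ for all $j$. Comparing left supports in \eqref{eq:main} shows that $A^\dagger$ and $A^\dagger Z$ lie in the commutative $*$-algebra $\Span\{1,P_1\}$. Hence $\hat Z=Z\simeq P_1$, and \eqref{eq:test} holds for every $j$ with all $\alpha_h=0$. For $k=1$, this applies to both sides. For $k=2$, the right side of \eqref{eq:main} has rank two, so Lemma~\ref{lem:two} gives $P_1\simeq P_2$ or $Q_1\simeq Q_2$.

\emph{Case (c), aligned end gates.} Suppose $Z\simeq P_1$. The first condition in \eqref{eq:test} holds for $j=1$. Since $G_1$ commutes with $Z\otimes1$,
\[
\Ad{G_2}(Z\otimes1)=\Ad{G_3^\dagger}(\hat Z\otimes1).
\]
Either $Q_3\simeq Q_2$ or $1,Q_2,Q_3$ are independent. In both cases there is a linear functional $\omega$ with $\omega(1)=\omega(Q_2)=1$ and $\omega(Q_3)=\sigma\in\{\pm1\}$. Applying $\mathrm{id}\otimes\omega$ and using \eqref{eq:ad} gives
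\[
\Ad{e^{i\sigma\theta_3P_3}e^{i\theta_2P_2}}Z=\hat Z.
\]
This is the second condition, so $u_1\in\cA$. If instead $\hat Z\simeq P_3$, the same argument applied to $G_2G_1$ gives $u_3\in\cA$. We may therefore assume
\begin{equation}\label{eq:gen}
Z\not\simeq P_1,\quad \hat Z\not\simeq P_3,\quad Z'\not\simeq Q_1,\quad \hat Z'\not\simeq Q_3.
\end{equation}

\emph{Case (c), reduction to a four-dimensional algebra.} Put $\tilde P=AP_3A^\dagger$ and $\tilde Q=BQ_3B^\dagger$. Then \eqref{eq:main} becomes
\[
G_2G_1=(A^\dagger\otimes B^\dagger)\,e^{-i\theta_3\tilde P\otimes\tilde Q}\,V.
\]
By \eqref{eq:gen} and Lemma~\ref{lem:two}, the right side has rank four. So $P_1\not\simeq P_2$, and the common left support is
\[
\cM=\Span\{1,P_1,P_2,P_2P_1\}=A^\dagger\Span\{1,Z,\tilde P,\tilde PZ\}.
\]
The first expression is invariant under right multiplication by $P_1$, and the second under right multiplication by $Z$. As $1\in\cM$, the space $\cM$ contains the algebra generated by $P_1$ and $Z$. That algebra has dimension at least four by Lemma~\ref{lem:two}, so it equals $\cM$.

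Thus $\cM$ is a four-dimensional $*$-algebra, isomorphic to $M_2(\mathbb C)$ or $\mathbb C^4$. It contains $A^\dagger$ and $A^\dagger\tilde P$, and therefore also $P_3$ and $\hat Z$.

\emph{Case (c), $\cM\cong M_2(\mathbb C)$.} The reflections in $\cM$ are unit Bloch vectors, and $\tr[XY]$ is proportional to their inner product. As $\alpha$ varies, $\Ad{e^{i\alpha P_1}}Z$ traces a circle of positive radius around the axis $P_1$. Since $P_2$ is not parallel to this axis, its inner product with the moving vector is not constant. So the first condition in \eqref{eq:test} holds for $j=2$ and some $\alpha_1$.

Next, $G_3G_2=(A^\dagger\otimes B^\dagger)VG_1^\dagger$ has rank four by \eqref{eq:gen}, so $P_2\not\simeq P_3$. Also $\hat Z\not\simeq P_3$. The same circle argument around $P_3$ gives the second condition for some $\alpha_3$. Hence $u_2\in\cA$.

\emph{Case (c), $\cM\cong\mathbb C^4$.} Here $\hat Z=Z$. If $Z\simeq P_2$, then \eqref{eq:test} holds for $j=2$ with all $\alpha_h=0$. Assume otherwise.

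The operators $P_1,P_2$ have four nonzero joint eigenspaces, labelled $(p_1,p_2)$. Both are traceless, so the dimensions are $a,b,b,a$ for some $a,b>0$. A reflection in $\cM$ must then be $+1$ on exactly two of these spaces, so it is $\pm P_1$, $\pm P_2$ or $\pm P_1P_2$. Therefore $Z=\eta P_1P_2$ with $\eta=\pm1$. After absorbing a sign into $\theta_3$, we also have $P_3=P_1$ or $P_3=P_2$.

On each joint eigenspace $A$ is a phase and $P_3$ is a sign $p_3$, so \eqref{eq:main} restricts to
\begin{align*}
W(p_1,p_2)&:=e^{i\theta_3p_3Q_3}e^{i\theta_2p_2Q_2}e^{i\theta_1p_1Q_1}\\
&\;\propto B^\dagger e^{i\pi\eta p_1p_2Z'/4}.
\end{align*}
If $P_3=P_2$, then $W(-1,1)^\dagger W(1,1)=e^{2i\theta_1Q_1}$ is proportional to $Z'$. This forces $Q_1\simeq Z'$, contrary to \eqref{eq:gen}. So $P_3=P_1$, and
\[
W(1,-1)^\dagger W(1,1)=e^{-i\theta_1Q_1}e^{2i\theta_2Q_2}e^{i\theta_1Q_1}\propto Z'.
\]
Hence $\Ad{e^{i\theta_1Q_1}}Z'\simeq Q_2$. Since $\Ad{W(1,1)}Z'=\hat Z'$, it follows that $\Ad{e^{i\theta_3Q_3}}Q_2\simeq\hat Z'$. These two relations are the mirror image of \eqref{eq:test} for $j=2$, so $v_2\in\cB$.
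\end{IEEEproof}

\subsection{Optimality for Occupied Qubits}
We convert Lemma~\ref{lem:light} into a weighted bound by growing a set around $s$. This is the standard primal--dual technique \cite{gw}, with rates supplied by the lemma.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:occ}]
For a cut with $s\in L$, $t\notin L$ and $k$ crossing gates, assign to these gates \emph{rates} that sum to one. If $k\ne3$, give each gate rate $1/k$. If $k=3$, give rate $1/2$ to one gate provided by Lemma~\ref{lem:light}(c), and $1/4$ to the other two.

Start with $L=\{s\}$ and a load of zero on every gate. Increase the loads of the crossing gates at their rates until the load of some gate reaches its weight. Add the outer qubit of that gate to $L$, record the gate as the qubit's parent, and continue with the rates of the new cut. Stop when $t$ enters $L$, at time $T$. The loads sum to $T$ and none exceeds its weight, so the circuit costs at least $T$.

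Following parents back from $t$ gives a route $\Gamma=(z_0,\dots,z_\ell)$ with parent gates $h_1,\dots,h_\ell$. Gate $h_i$ receives all its load in the time interval between the entries of $z_{i-1}$ and $z_i$. These intervals partition $[0,T]$.

Say that $h_i$ has \emph{type $s$} if $z_{i-1}\in\cA$ and the cut is light at some stage of its interval. Say that it has \emph{type $t$} if $z_i\in\cB$ and the cut is light at some stage of its interval. By Lemma~\ref{lem:light}, a gate with neither type always has rate at most $1/4$, and a gate with only one type always has rate at most $1/2$. The interval of $h_i$ therefore has length at least $4w(h_i)$, $2w(h_i)$ or $w(h_i)$ when it has zero, one or two types, respectively.

Whenever the cut is light, $\cA\subseteq L$ and $\cB\cap L=\emptyset$. So if $h_i$ has type $s$, none of $z_i,\dots,z_\ell$ is in $\cA$, and no later gate has type $s$. If $h_i$ has type $t$, none of $z_0,\dots,z_{i-1}$ is in $\cB$, and no earlier gate has type $t$. Each type thus occurs at most once on $\Gamma$. Summing the interval lengths gives $T\ge c(\Gamma)\ge C_{\rm occ}$.
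\end{IEEEproof}

\subsection{Optimality for Idle Qubits}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:idle}]
Fix a run that can occur. Since the channel on $s,t$ is unitary, the run acts as $V\otimes\gamma$ for a nonzero vector $\gamma$ on the other qubits. Let $H$ be the multigraph with one edge per entangling gate of the run. It connects $s$ to $t$, because $V$ is not a product.

Delete every edge of $H$ whose removal alone separates $s$ from $t$. The component of $s$ splits into a chain of \emph{parts}. Each part has an entry qubit and an exit qubit, the first entry being $s$ and the last exit being $t$. By Menger's theorem, the entry and exit of a part are joined inside it by two edge-disjoint paths, which are trivial if they coincide. Call a part \emph{inner} if it contains neither $s$ nor $t$.

\emph{Every inner part $K$ contains a measured qubit.} Suppose not. Exactly two gates join $K$ to the rest, one to a side $L\ni s$ and one to a side $R\ni t$. Qubits outside the component of $s$ are included in $R$. By symmetry, assume the gate to $L$ comes first. Expand both gates over the $Z$ eigenvalues $a,b=\pm$ of their qubits outside $K$. This gives
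\[
V\otimes\gamma=\sum_{a,b}X_a\otimes U_b\psi_a\otimes Y_b.
\]
Here $X_a$ and $Y_b$ map the inputs of $s$ and $t$ into $L$ and $R$, the $\psi_a$ are unit vectors on $K$, and the $U_b$ are unitary.

Across the cut $(L,K\cup R)$, the sum has rank at most two, while $V\otimes\gamma$ has twice the Schmidt rank of $\gamma$. So $X_+,X_-$ are independent and $\gamma$ is a product across this cut. The same holds for $Y_+,Y_-$ and the cut $(L\cup K,R)$. Thus $\gamma$ has a tensor factor $\gamma_K$ on $K$. Applying functionals dual to the $X_a$ and the $Y_b$ shows that every $U_b\psi_a$ is a multiple of $\gamma_K$. Hence $\psi_-$ is a multiple of $\psi_+$. The sum then has rank one across the first cut, a contradiction.

\emph{Extracting a plan.} Make the deleted edges single. In each part that is not inner, follow the lighter of the two paths. Using it twice costs no more than the gates of that part. If no edge was deleted, make any one coupler of this path single.

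In an inner part, call the paths $\Pi_1,\Pi_2$ and their weights $\ell_1,\ell_2$. Follow a path in the part from a measured qubit $u$ until it first meets $\Pi_1\cup\Pi_2$, say at $z\in\Pi_1$. Let $\mu$ be the weight of this path plus $r_u$. The run spends at least $\ell_1+\ell_2+\mu$ in the part.

The plan can follow $\Pi_1$ and put $z$ in $M$, at cost at most $2\ell_1+\mu$. Alternatively, it can follow $\Pi_2$ and put in $M$ the end of $\Pi_1$ nearer to $z$, at cost at most $2\ell_2+\ell_1/2+\mu$. The cheaper option costs at most
\[
\tfrac37(2\ell_1+\mu)+\tfrac47\bigl(2\ell_2+\tfrac12\ell_1+\mu\bigr)=\tfrac87(\ell_1+\ell_2)+\mu.
\]
The parts are disjoint, so these choices form a plan whose cost is at most $8/7$ times that of the run.

On a tree, $\Pi_1$ and $\Pi_2$ use the same couplers, so $\ell_1=\ell_2$ and the first option loses nothing. If all readout weights equal $r$, following the lighter path costs $2\min\{\ell_1,\ell_2\}+r$, which also loses nothing.
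\end{IEEEproof}

\subsection{From Calibrated Fidelity to Process Fidelity}
Under independent faults, our circuits run without a fault with probability $e^{-C}$. Their process fidelity is therefore at least $e^{-C}$, and their gate fidelity on $s,t$ is at least $(4e^{-C}+1)/5$ \cite{nielsen}.

In the occupied regime there is also a converse. Suppose each entangling gate on $e$ is followed, independently with probability $\varepsilon_e$, by a uniformly random nonidentity Pauli operator on its two qubits. Let $F$ be the process fidelity with $V$ on all $n$ qubits.

\begin{proposition}
Write $C=C_{\rm occ}$, and assume $C+\max_ew_e\le1$. Every exact circuit has $F\le1-Ce^{-C}$, while ours has $F\ge e^{-C}$. Moreover, fix the device and multiply all weights by $\lambda\to0$. Then the supremum of $F$ over all unitary circuits, exact or not, is $1-\lambda C+O(\lambda^2)$.
\end{proposition}
\begin{IEEEproof}
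Take any unitary circuit of cost at least $C$. By Theorem~\ref{thm:occ}, this includes every exact circuit. Choose a set $J$ of its gates with total weight $x\in[C,1]$, and condition on the faults outside $J$. Let $q_0$ and $q_1$ be the probabilities of no fault and of exactly one fault in $J$. Then
\[
q_0=e^{-x},\qquad q_1=q_0\sum_{g\in J}\bigl(e^{w(g)}-1\bigr),
\]
so $xe^{-x}\le q_1\le2q_0$.

Let $f$ be the fidelity when no gate of $J$ fails. Inserting the sixteen Pauli operators after one gate of $J$ gives sixteen unitaries that are orthonormal for the normalized trace. The fidelities of the fifteen faulty ones therefore sum to at most $1-f$. The conditional fidelity is at most
\[
q_0f+q_1\frac{1-f}{15}+(1-q_0-q_1)\le1-q_1\le1-Ce^{-C}.
\]
Averaging over the faults outside $J$ proves the first claim.

For the second claim, it remains to consider circuits of unscaled cost below $C$. They have finitely many gate layouts. Each layout has a compact parameter space once we allow $\sin2\theta=0$, in which case the gate is a product. By Theorem~\ref{thm:occ}, none of these circuits is exact, so their noiseless fidelity is at most $1-\delta$ for some $\delta>0$. Noise raises it by at most $\lambda C$. For small $\lambda$, they are therefore worse than our circuit.
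\end{IEEEproof}

\subsection{A 50-Qubit Chain}
Table~\ref{tab:ex} evaluates the formulas by hand for an illustrative calibration of a line $v_0,\dots,v_{49}$. Couplers $10$ and $20$ have error $3\%$, and the other 47 have error $0.2\%$. The readout error is $0.1\%$ on $v_1,\dots,v_{24}$ and $2\%$ on $v_{25},\dots,v_{48}$. A CNOT threshold below $3\%$ or a readout threshold below $2\%$ would disconnect the two ends.

In the occupied regime, the optimum makes the two bad couplers light. In the idle regime, it makes couplers $1$ to $25$ single and measures $v_1,\dots,v_{24}$. A further single coupler would save about $0.002$ but require a readout of weight about $0.003$ or more.

\begin{table}[t]
\centering
\begin{tabular}{@{}llcc@{}}
\toprule
Regime & Circuit & $C$ & $e^{-C}$\\
\midrule
Occupied & SWAP in and out, meeting at the centre & 0.920 & 0.398\\
 & $4d-4$ template, light end couplers & 0.612 & 0.542\\
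 & \textbf{Optimum (Theorem~\ref{thm:occ})} & \textbf{0.498} & \textbf{0.608}\\
\midrule
Idle & Measure every intermediate qubit & 0.664 & 0.515\\
 & Best measurement-free circuit & 0.280 & 0.756\\
 & \textbf{Optimum (Theorem~\ref{thm:idle})} & \textbf{0.227} & \textbf{0.797}\\
\bottomrule
\end{tabular}
\caption{Cost and calibrated fidelity for the illustrative chain. These are formula values, not measurements.}
\label{tab:ex}
\end{table}

\subsection{Discussion}
A circuit on a pruned partition is also a circuit on the whole device. In the cases where our theorems are exact, no choice of thresholds, route or transpiler can therefore give an exact CNOT of higher calibrated fidelity than ours. Applying the theorems to a pruned partition also gives the exact price of pruning, and this price can be large. On a heavy-hex lattice, deleting the coupler between adjacent qubits $s,t$ forces a detour of at least eleven couplers. With equal weights, the occupied cost then rises from $w$ to at least $40w$.

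The results have a definite scope. The calibrated fidelity ignores one-qubit errors, idling and crosstalk, so it does not reward shallow circuits. Routers that leave the qubits permuted solve a different task. At high noise, inexact circuits can win, since the identity already has process fidelity $1/2$ with $V$. With idle qubits, error detection and correction can exceed the calibrated fidelity \cite{liao,smith,harley}. We report no hardware data, and Table~\ref{tab:ex} should not be compared with the measured values in \cite{waring}.

\section{Conclusion}
We replaced threshold pruning by an exact optimization of the long-range CNOT. When the other qubits hold data, the best calibrated fidelity on any device is $e^{-C_{\rm occ}}$, and the long-known count of $4d-4$ gates cannot be lowered. When they are idle, a hybrid of uncomputation and measurement is optimal on trees and within a factor $8/7$ in cost on every graph. The exact optimum remains open for idle graphs with cycles and unequal readout errors, and for devices on which only some of the qubits are idle.

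\end{document}
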